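\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\OS}{\mathcal{O}_K(S)}
\newcommand{\ot}{\otimes}
\newcommand{\qform}[1]{\langle #1\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak commensurability in types $\tB$ and $\tC$]{Weak commensurability and maximal tori in groups of types $\tB$ and $\tC$: an elementary proof}
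\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Rapinchuk determined when groups of types $\tB_\ell$ and $\tC_\ell$ over a number field have weakly commensurable $S$-arithmetic subgroups, and when they have the same maximal tori. We give a short proof of both results. It uses no local-global principle for embeddings of tori and no classification of tori over local fields.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the theorems}\label{S:intro}

The purpose of this paper is to derive the two main theorems of Garibaldi and Rapinchuk \cite{GR} directly from classical facts about quadratic forms, quaternion algebras and units. One theorem concerns arithmetic subgroups and the other maximal tori.

Weak commensurability, whose definition is recalled in \S\ref{S:WC}, compares two linear groups through the eigenvalues of their elements. It was introduced by Prasad and Rapinchuk \cite{PR1}, who showed that it detects the Killing--Cartan type, except that it may fail to distinguish $\tB_\ell$ from $\tC_\ell$. This last case was settled in \cite{GR} by means of the following notion.

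\begin{defn}
Two absolutely almost simple groups over a number field $K$, of types $\tB_\ell$ and $\tC_\ell$, are \emph{twins} if over every completion of $K$ they are either both split or both anisotropic.
\end{defn}

\begin{thm}[{\cite[Th.~1.2]{GR}}]\label{T:WC}
Let $\ell\geqslant3$, let $F$ be a field of characteristic zero, and let $G_1$, $G_2$ be absolutely almost simple $F$-groups of types $\tB_\ell$, $\tC_\ell$. For $i=1,2$, let $\Gamma_i\subset G_i(F)$ be Zariski-dense and $(\G_i,K,S)$-arithmetic. For $\Gamma_1$ and $\Gamma_2$ to be weakly commensurable it is necessary and sufficient that $\G_1$ and $\G_2$ be twins.
\end{thm}

The companion result on tori reads as follows.

\begin{thm}[{\cite[Th.~1.4]{GR}}]\label{T:tori}
Let $\ell\geqslant3$, let $K$ be a number field, and let $G_1$, $G_2$ be absolutely almost simple $K$-groups of types $\tB_\ell$, $\tC_\ell$. Their maximal $K$-tori are the same
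\begin{enumerate}
\item up to $K$-isogeny if and only if the groups are twins;
\item up to $K$-isomorphism if and only if the groups are twins with $G_1$ adjoint and $G_2$ simply connected.
\end{enumerate}
\end{thm}

The proofs known to us are those of \cite{GR}; see also the survey \cite[\S7]{PR3}. There, sufficiency is proved twice. The first proof uses Chebotarev's theorem and the local-global principles for embedding algebras with involution \cite[Ths.~5.1 and 7.3]{PR2}. The second uses a cohomological local-global principle \cite[Th.~9.2]{PR1}. More general embedding theorems were later obtained in \cite{BF} and \cite{BLP}. Necessity rests on a list of the maximal tori in the real forms, on a separate argument at finite places, and on the isogeny and equal rank theorems \cite[Ths.~4.2 and 6.2]{PR1}.

We invoke none of these results. Two observations account for most of the saving. First, twins are anisotropic at an \emph{even} number of places. For a given torus we write down a split quadratic form that it preserves, arranged to have the same pattern of signs at all of these places. The wrong signs are then even in number on every simple factor of the relevant \'etale algebra, and can all be corrected at once (\S\ref{S:twins}). Second, at any place, finite or real, a hyperbolic plane on the orthogonal side produces an idempotent of rank one on the symplectic side (\S\ref{S:tori}). So wherever $G_1$ is isotropic $G_2$ is split, and necessity follows quickly.

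Several ingredients are borrowed, although we prove them in the form needed. The split form in Lemma \ref{L:split} is that of Bhargava and Gross \cite[\S5]{BG}, a variant of which appears in \cite[\S2]{GR}. Twisting a trace form by an element with prescribed local norm classes is a standard device; see, for example, the proof of \cite[Th.~3.2.1]{BF}. Generic tori and their use in weak commensurability come from \cite{PR1}, and the idea of comparing root systems along an isogeny of generic tori comes from \cite{PR1} and \cite{GR}.

\subsection*{Notation and classical facts}
Fields have characteristic zero, and $K$ is a number field. We write $\Gal_k$ for the absolute Galois group of a field $k$, and fix inclusions $\Gal_{K_v}\subset\Gal_K$. For a $k$-torus $T$, we let $X(T)$ be its character group and put $X_\Q(T)=X(T)\ot\Q$. The Galois module $X_\Q(T)$ determines $T$ up to $k$-isogeny, and its space of invariants has dimension $\rk_kT$.

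Besides the basic theory of algebraic groups, as in \cite{KMRT} and \cite{PlR}, and weak approximation in $K$, we use three classical theorems.
\begin{itemize}
\item[(HM)] Quadratic forms over $K$ that are isometric over all completions are isometric. A form that represents $c\in K^\times$ over all completions represents it over $K$ \cite[\S66]{OM}.
\item[(Br)] Every class of order at most $2$ in the Brauer group of $K$ is that of a quaternion algebra. Quaternion algebras correspond bijectively, via their ramification, to the finite sets of noncomplex places of even cardinality. A quadratic extension embeds in a quaternion algebra if no place at which the algebra ramifies splits in that extension \cite[Ch.~18]{Pi}.
\item[(Dir)] Let $S$ be a finite set of places containing the archimedean ones, and $\OS$ the ring of $S$-integers. For a $K$-torus $T$, the abelian group $T(\OS)$ has rank $\sum_{v\in S}\rk_{K_v}T-\rk_KT$ \cite[Th.~5.12]{PlR}.
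\end{itemize}

\section{Maximal tori in split groups of types $\tB$ and $\tC$}\label{S:split}

\subsection*{The type of a torus}
An absolutely almost simple $k$-group $G$ of type $\tB_\ell$ is isogenous to $G^\natural=\SO(q)$ for a quadratic form $q$ of dimension $2\ell+1$, and its $k$-rank is the Witt index of $q$. One of type $\tC_\ell$ is isogenous to $G^\natural=\Sp(A,\tau)$ for a central simple algebra $A$ of degree $2\ell$ with symplectic involution $\tau$, and it is split exactly when $A$ is \cite[\S26]{KMRT}. Maximal $k$-tori $T$ of $G$ correspond bijectively to maximal $k$-tori $T^\natural$ of $G^\natural$, with $X_\Q(T)=X_\Q(T^\natural)$.

The nonzero weights of $T^\natural$ in the standard representation over $\bar k$ have multiplicity one and are of the form $\pm e_1,\dots,\pm e_\ell$, where the $e_m$ are a basis of $X(T^\natural)$. We call the lines $\Q e_m$ the \emph{axes} of $X_\Q(T)$. Since $\Gal_k$ permutes the weights, it acts through a homomorphism
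\[
\rho_T\colon\Gal_k\to W,
\]
where $W\subset\GL_\ell(\Z)$ is the group of signed permutation matrices. We call $\rho_T$, which is well defined up to conjugation in $W$, the \emph{type} of $T$. It determines $T^\natural$ up to $k$-isomorphism.

\subsection*{Trace forms}
Conversely, let $\rho\colon\Gal_k\to W$ be any continuous homomorphism. Let $E$ be the \'etale $k$-algebra whose Galois set of $k$-homomorphisms to $\bar k$ is $\{\pm e_1,\dots,\pm e_\ell\}$, with the action given by $\rho$. Negation on this set induces an involution $x\mapsto\bar x$ of $E$, whose fixed subalgebra we denote by $L$. The group
\[
T_\rho=\{t\in\mathrm{R}_{E/k}(\GL_1)\mid t\bar t=1\}
\]
is a torus with character module $(\Z^\ell,\rho)$, and its weights on $E$ are the $\pm e_m$.

Choose $\delta\in E$ with $\bar\delta=-\delta$ whose $2\ell$ images in $\bar k$ are distinct. This is possible because $k$ is infinite and, over $\bar k$, the coordinates of a skew element are $\pm x_1,\dots,\pm x_\ell$ with the $x_m$ arbitrary. Then $\delta$ is invertible and $E=L\oplus L\delta$.

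Extend the involution to $M=E\times k$, trivially on $k$. For $c\in(L\times k)^\times$, consider the nondegenerate quadratic form
\[
q_c(x)=\tr_{M/k}(c\,x\bar x)\qquad(x\in M).
\]
It is preserved by multiplication by $(t,1)$ for $t\in T_\rho$. Thus $T_\rho$ is a maximal torus of type $\rho$ in $\SO(q_c)$, \emph{for every $c$}. Multiplying $c$ by a norm $z\bar z$ with $z\in M^\times$ does not change the isometry class of $q_c$.

The characteristic polynomial $f$ of $\varepsilon=(\delta,0)\in M$ is separable, odd, and of degree $2\ell+1$. As $f'$ is even, we may put
\begin{equation}\label{E:a}
a=1/f'(\varepsilon)\in(L\times k)^\times.
\end{equation}

\begin{lem}\label{L:split}
The form $q_a$ has Witt index $\ell$. The split $k$-groups $\SO_{2\ell+1}$ and $\Sp_{2\ell}$ contain maximal $k$-tori of every type $\rho$.
\end{lem}

\begin{proof}
For $0\leqslant n<2\ell$ we have Euler's identity
\[
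\tr_{M/k}(a\varepsilon^n)=\sum_{f(\xi)=0}\frac{\xi^n}{f'(\xi)}=0,
\]
the sum being the coefficient of $X^{2\ell}$ in Lagrange's interpolation formula for $X^n$. So $q_a$ vanishes on the span of $1,\varepsilon,\dots,\varepsilon^{\ell-1}$, and $\SO(q_a)$ is split. For $\Sp_{2\ell}$, note that $T_\rho$ preserves the nondegenerate alternating form $\tr_{E/k}(\delta x\bar y)$ on $E$.
\end{proof}

\section{Maximal tori in twins}\label{S:twins}

We now list the maximal tori of twins. The answer is the same for the two groups.

\begin{prop}\label{P:twins}
Let $G_1=\SO(q)$ and $G_2=\Sp(A,\tau)$ be twins over $K$, and let $V_0$ be the set of places where they are anisotropic. For $i=1,2$, a continuous homomorphism $\rho\colon\Gal_K\to W$ is the type of a maximal $K$-torus of $G_i$ if and only if $T_\rho$ is $K_v$-anisotropic for all $v\in V_0$.
\end{prop}

\begin{proof}
The condition is clearly necessary, so assume that it holds. Since $\dim q\geqslant5$, all places in $V_0$ are real. They are exactly the places where $A$ ramifies, so by (Br)
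\begin{equation}\label{E:even}
|V_0|\ \text{is even.}
\end{equation}
We also note:
\begin{itemize}
\item[$(*)$] \emph{A form $q'$ of dimension $2\ell+1$ that is definite at the places in $V_0$ and has Witt index $\ell$ at all other places is similar to $q$.}
\end{itemize}
Indeed, the dimension being odd, we can scale $q'$ to have the same determinant as $q$. A form of dimension $2\ell+1$ that has Witt index $\ell$ is determined by its determinant, and so is a definite real one. Hence (HM) applies.

If $V_0$ is empty, both groups are split by $(*)$ and (Br), and Lemma \ref{L:split} finishes the proof. So let $V_0\neq\emptyset$, and take $E$, $L$, $\delta$ as in \S\ref{S:split}. Write $L=L_1\times\dots\times L_s$ as a product of fields, and correspondingly $E=\prod E_j$ and $\delta=(\delta_j)$. For $v\in V_0$, complex conjugation acts on $X(T_\rho)$ as an involution without nonzero fixed vectors, that is, as $-1$. This means that
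\begin{equation}\label{E:CM}
L\ot_KK_v=\R^\ell\quad\text{and}\quad E\ot_KK_v=\C^\ell,
\end{equation}
the involution being complex conjugation. In particular, each $E_j$ is a quadratic field extension of $L_j$ in which no place above $V_0$ splits.

\smallskip
\emph{Type $\tB$.} We look for $c$ such that $q_c$ satisfies the hypotheses of $(*)$. Fix $v\in V_0$. The coordinates of $\delta$ in \eqref{E:CM} are purely imaginary, so over $K_v$
\[
f(X)=X\prod_{m=1}^\ell(X^2+y_m^2),\qquad 0<y_1<\dots<y_\ell .
\]
The indices $m$ number the places above $v$ of the fields $L_1,\dots,L_s$. We have
\[
f'(0)>0\quad\text{and}\quad f'(y_m\sqrt{-1})=-2y_m^2\prod_{n\neq m}(y_n^2-y_m^2).
\]
Thus the element $a$ of \eqref{E:a} has sign $(-1)^m$ at the $m$th place, and its component in $K$ is positive at $v$.

We are free to replace each $\delta_j$ by $N^j\delta_j$, for a large integer $N$, before forming $f$ and $a$. Then, at every $v\in V_0$, the first $[L_1:K]$ indices $m$ belong to $L_1$, the next $[L_2:K]$ to $L_2$, and so on. Let $\Sigma_j$ be the set of places of $L_j$ above $V_0$ at which $a$ is negative. It has the same number of elements above each $v\in V_0$, so $|\Sigma_j|$ is even by \eqref{E:even}.

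By (Br), there is a quaternion algebra over $L_j$ ramified exactly at $\Sigma_j$, and it contains $E_j$. It is therefore of the form $(\delta_j^2,b_j)$ with $b_j\in L_j^\times$, and $b_j$ is a local norm from $E_j$ precisely at the places outside $\Sigma_j$. Put $b=(b_1,\dots,b_s,1)\in L\times K$.

If $v\notin V_0$, then $b$ is a norm from $M\ot_KK_v$. So $q_{ab}\simeq q_a$ over $K_v$, and this form has Witt index $\ell$ by Lemma \ref{L:split}. If $v\in V_0$, the local norms at the places above $v$ are the positive numbers, so $b$ has the same signs as $a$, and $q_{ab}$ is positive definite over $K_v$. By $(*)$, the group $G_1$ is isomorphic to $\SO(q_{ab})$, which contains $T_\rho$.

\smallskip
\emph{Type $\tC$.} By (Br), $A=M_\ell(D)$, where $D$ is the quaternion division algebra ramified exactly at $V_0$. So $G_2$ is the unitary group of a hermitian form $h=\qform{c_1,\dots,c_\ell}$, $c_m\in K^\times$, over $D$ with its standard involution. Scale $h$ so that $c_1=1$; by anisotropy, all the $c_m$ are then positive at $V_0$. Any element of $K^\times$ that is positive at $V_0$ is represented by the norm form of $D$ over all completions, hence over $K$. Therefore every diagonal hermitian form of rank $\ell$ whose entries are positive at $V_0$ is isometric to $\qform{1,\dots,1}$, and so to $h$.

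This applies to the form
\[
h'(x,y)=(\mathrm{id}_D\ot\tr_{L/K})(\bar xy)
\]
on the right $D$-module $D\ot_KL$, where the bar is quaternion conjugation. Indeed, an orthogonal basis for the trace form of $L/K$ diagonalizes $h'$ with the same entries, and these are positive at $V_0$ by \eqref{E:CM}.

Finally, $D\ot_KL_j$ ramifies only above $V_0$, so it contains $E_j$ by (Br). Thus $E$ is an $L$-subalgebra of $D\ot_KL$, on which quaternion conjugation induces the given involution. Left multiplication by elements $t$ with $\bar tt=1$ is $D$-linear and preserves $h'$. This embeds $T_\rho$ in $G_2$ as a maximal torus of type $\rho$.
\end{proof}

\begin{rmk}
By \eqref{E:even}, twins over a field with at most one real place, such as $\Q$, are split.
\end{rmk}

\section{Generic tori and proof of Theorem \ref{T:tori}}\label{S:tori}

From now on $\ell\geqslant3$. Let $G$ be an absolutely almost simple $K$-group of type $\tB_\ell$ or $\tC_\ell$. A maximal $K$-torus $T$ of $G$ is \emph{generic} if $\rho_T$ is surjective. In that case the Galois module $X_\Q(T)$ is irreducible and $\rk_KT=0$. The next lemma is a special case of \cite[Cor.~3.2]{PR1}, and is proved by the same method of prescribing Frobenius elements.

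\begin{lem}\label{L:generic}
Let $V$ be a finite set of places and, for $v\in V$, let $T^{(v)}$ be a maximal $K_v$-torus of $G$. Then $G$ has a generic maximal $K$-torus which, over $K_v$, has the same type as $T^{(v)}$ for all $v\in V$.
\end{lem}

\begin{proof}
The group $G$ splits at almost all places, because $q$ or $A$ does. For each $w\in W$, add to $V$ a new finite place $v$ where $G$ splits. Using Lemma \ref{L:split}, choose $T^{(v)}$ there so that its type is the unramified homomorphism sending Frobenius to $w$.

Let $\mathfrak g$ be the Lie algebra of $G$ and $\mathfrak t_v$ that of $T^{(v)}$. The map $(g,x)\mapsto\Ad(g)x$, for $g\in G(K_v)$ and regular $x\in\mathfrak t_v$, is a submersion, since $\mathfrak t_v$ and the image of $\mathrm{ad}\,x$ span $\mathfrak g\ot_KK_v$. Its image is therefore open. By weak approximation in the vector space $\mathfrak g$, some element of $\mathfrak g$ lies in these images for all $v\in V$. Its connected centralizer $T$ is a maximal $K$-torus that is $G(K_v)$-conjugate to $T^{(v)}$ for all $v\in V$. The image of $\rho_T$ meets every conjugacy class of $W$, which a proper subgroup of a finite group cannot do.
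\end{proof}

For the rest of the section, $G_1$ and $G_2$ are as in Theorem \ref{T:tori}. The following weak form of \cite[Prop.~6.5]{GR} is all that we need to know about isogenies.

\begin{lem}\label{L:axes}
Let $T_1\subset G_1$ and $T_2\subset G_2$ be maximal $K$-tori with $T_1$ generic. Every isomorphism of Galois modules $\phi\colon X_\Q(T_1)\to X_\Q(T_2)$ takes axes to axes.
\end{lem}

\begin{proof}
View $\phi$ as an element of $\GL_\ell(\Q)$. Since $\phi\rho_{T_1}\phi^{-1}=\rho_{T_2}$ and $\rho_{T_1}$ is onto, $\phi$ normalizes $W$. The reflections in $W$ form two conjugacy classes: the $\ell$ reflections along the $e_m$, and the $\ell(\ell-1)$ reflections along the $e_m\pm e_n$. As $\ell\geqslant3$, these classes differ in size, so conjugation by $\phi$ preserves the first. The axes are the $(-1)$-eigenspaces of its members.
\end{proof}

Let $S$ be a finite, possibly empty, set of places. Call a maximal $K$-torus $T$ of $G$ \emph{$S$-generic} if it is generic and $\rk_{K_v}T=\rk_{K_v}G$ for all $v\in S$. Such tori exist by Lemma \ref{L:generic}. The next statement gives necessity in both theorems. At a real place, the obstruction it uses is the one found in \cite[Cor.~3.4]{GR}.

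\begin{prop}\label{P:nec}
Suppose that for $i=1,2$ every $S$-generic torus of $G_i$ is $K$-isogenous to a maximal $K$-torus of $G_{3-i}$. Then $G_1$ and $G_2$ are twins.
\end{prop}

\begin{proof}
We may assume that $G_1=\SO(q)$ and $G_2=\Sp(A,\tau)$. Let $v$ be any place. The hypothesis, applied to an $(S\cup\{v\})$-generic torus of $G_2$, gives
\begin{equation}\label{E:rank}
\rk_{K_v}G_2\leqslant\rk_{K_v}G_1.
\end{equation}
So if $G_1$ is anisotropic over $K_v$, then so is $G_2$.

Otherwise, $q$ is over $K_v$ the sum of $r>0$ hyperbolic planes and an anisotropic form $q_0$. Let $T^{(v)}$ be the product of $(\GL_1)^r$ and a maximal $K_v$-torus of $\SO(q_0)$. It has $K_v$-rank $r=\rk_{K_v}G_1$, and its weight on an isotropic line in the first plane is defined over $K_v$. By Lemma \ref{L:generic}, the group $G_1$ therefore has an $S$-generic torus $T_1$ one of whose weights $e_m$ is fixed by $\Gal_{K_v}$.

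Let $T_2$ be a maximal $K$-torus of $G_2$ isogenous to $T_1$. By Lemma \ref{L:axes}, one of the weights $e_n$ of $T_2$ is also fixed by $\Gal_{K_v}$. The projection onto the corresponding weight line, along the other weight lines, is then a Galois-invariant element of $A\ot_K\overline{K_v}\simeq M_{2\ell}(\overline{K_v})$. Thus $A\ot_KK_v$ contains an idempotent of rank one, and so is split. Hence $G_2$ splits over $K_v$, and by \eqref{E:rank} so does $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tori}]
If $G_1$ and $G_2$ are twins, then by Proposition \ref{P:twins} the same types occur in $G_1^\natural$ and in $G_2^\natural$. These groups therefore have the same maximal $K$-tori up to isomorphism. As $G_1^\natural$ is adjoint and $G_2^\natural$ is simply connected, this proves ``if'' in both parts. Proposition \ref{P:nec} with $S=\emptyset$ proves ``only if'' in (1).

It remains to identify the isogeny types in (2). For a maximal torus $T$, let $n(T)$ be the index in $X(T)$ of the subgroup generated by the characters lying on the axes. In the basis $e_1,\dots,e_\ell$ we have:
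\[
\begin{array}{l|c|c}
\text{group}&X(T)&n(T)\\ \hline
\tB_\ell\text{ adjoint}&\Z^\ell&1\\
\tB_\ell\text{ simply connected}&\Z^\ell+\Z\,(\frac12,\dots,\frac12)&2\\
\tC_\ell\text{ simply connected}&\Z^\ell&1\\
\tC_\ell\text{ adjoint}&\{x\in\Z^\ell\mid\sum x_m\text{ is even}\}&2^{\ell-1}
\end{array}
\]
If a generic torus $T_1\subset G_1$ is $K$-isomorphic to $T_2\subset G_2$, then $n(T_1)=n(T_2)$ by Lemma \ref{L:axes}. Since $2^{\ell-1}>2$, the common value is $1$, as required.
\end{proof}

\section{Weak commensurability and proof of Theorem \ref{T:WC}}\label{S:WC}

We first recall the definitions from \cite{PR1}. Semi-simple elements $\gamma_i\in G_i(F)$, $i=1,2$, are \emph{weakly commensurable} if
\begin{equation}\label{E:wc}
\chi_1(\gamma_1)=\chi_2(\gamma_2)\neq1
\end{equation}
for some characters $\chi_i$ of maximal $F$-tori containing the $\gamma_i$. Two subgroups are \emph{weakly commensurable} if each semi-simple element of infinite order in either of them is weakly commensurable to such an element of the other.

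Let $K\subset F$ be a number field, $S$ a finite set of places of $K$ containing the archimedean ones, and $\G_i$ a $K$-group that is identified over $F$ with the adjoint group of $G_i$. A subgroup $\Gamma_i\subset G_i(F)$ is \emph{$(\G_i,K,S)$-arithmetic} if its image in $\G_i(F)$ is commensurable with $\G_i(\OS)$.

To dispose of isogenies and finite indices, we attach to a semi-simple element $\gamma$ the $\Q$-subspace
\[
\Lambda(\gamma)\subset\overline F^\times\ot_\Z\Q
\]
spanned by the eigenvalues of $\Ad\gamma$. For any maximal torus $T$ containing $\gamma$, the roots span $X_\Q(T)$, so $\Lambda(\gamma)$ is the image of $X_\Q(T)$ under evaluation at $\gamma$. It is zero exactly when $\gamma$ has finite order, and it does not change when $\gamma$ is replaced by a positive power or by its image in the adjoint group. Hence:
\begin{itemize}
\item[$(**)$] \emph{The semi-simple elements of $\Gamma_i$ and those of $\G_i(\OS)$ give rise to the same collection of spaces $\Lambda$.}
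\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:WC}]
Suppose that $\G_1$ and $\G_2$ are twins; here we argue as in \cite[\S7]{GR}. Let $\gamma\in\Gamma_i$ be semi-simple of infinite order. By $(**)$, we have $\Lambda(\gamma)=\Lambda(t)$ for some $t\in T(\OS)$, where $T$ is a maximal $K$-torus of $\G_i$. Theorem \ref{T:tori} provides a $K$-isogeny $\varphi$ from $T$ onto a maximal $K$-torus of $\G_{3-i}$. Then $\Lambda(\varphi(t))=\Lambda(t)$, and a positive power of $\varphi(t)$ is $S$-integral. By $(**)$ again, there is a semi-simple $\gamma'\in\Gamma_{3-i}$ with $\Lambda(\gamma')=\Lambda(\gamma)\neq0$. In particular, $\gamma'$ has infinite order. Clearing denominators, we find characters whose values at $\gamma$ and $\gamma'$ have infinite order and differ by a root of unity. Suitable multiples of these characters satisfy \eqref{E:wc}.

Conversely, suppose that $\Gamma_1$ and $\Gamma_2$ are weakly commensurable. We check the hypothesis of Proposition \ref{P:nec} for $\G_1$ and $\G_2$, using the irreducibility argument that underlies \cite[Th.~4.2]{PR1}. Let $T$ be an $S$-generic torus of $\G_i$. By Zariski-density, the discrete subgroup $\G_i(\OS)$ of $\prod_{v\in S}\G_i(K_v)$ is infinite. So this product is noncompact, and $\G_i$, hence also $T$, is isotropic at some $v\in S$. Since $\rk_KT=0$, (Dir) gives an element $t\in T(\OS)$ of infinite order. Evaluation at $t$ is a nonzero $\Gal_K$-equivariant map
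\[
X_\Q(T)\longrightarrow\overline K^\times\ot_\Z\Q\subset\overline F^\times\ot_\Z\Q .
\]
Its source is irreducible, so $\Lambda(t)\simeq X_\Q(T)$ is an irreducible Galois module of dimension $\ell$.

By $(**)$, choose a semi-simple $\gamma\in\Gamma_i$ with $\Lambda(\gamma)=\Lambda(t)$, and let $\gamma'\in\Gamma_{3-i}$ be weakly commensurable to it. As $\dim\Lambda(\gamma)=\ell$, no nontrivial character of a maximal torus containing $\gamma$ sends $\gamma$ to a root of unity. The common value in \eqref{E:wc} therefore gives a nonzero element of $\Lambda(\gamma)\cap\Lambda(\gamma')$.

By $(**)$ once more, $\Lambda(\gamma')=\Lambda(t')$ for some $t'\in T'(K)$, where $T'$ is a maximal $K$-torus of $\G_{3-i}$. The Galois module $\Lambda(t')$ meets the irreducible module $\Lambda(t)$ nontrivially, so it contains it. But $\Lambda(t')$ is a quotient of $X_\Q(T')$, which has dimension $\ell$. Hence
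\[
X_\Q(T')\simeq\Lambda(t')=\Lambda(t)\simeq X_\Q(T),
\]
and $T$ is $K$-isogenous to $T'$. By Proposition \ref{P:nec}, the groups $\G_1$ and $\G_2$ are twins.
\end{proof}

\end{document}
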